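# The Hénon Family: Period Four and the Monodromy of Complex Horseshoes

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The complex Hénon family consists of the diffeomorphisms
$$f_{a,b}(x,y)=(x^2+a-by,\;x),\qquad a,b\in\mathbf C,\quad b\neq0,$$
of $\mathbf C^2$. Write $K_{a,b}$ for the union of the bounded orbits. Let $\sigma$ be the left shift on $\Sigma_2=\{0,1\}^{\mathbf Z}$, and let $Aut(\Sigma_2)$ be the group of homeomorphisms commuting with it. The horseshoe locus $\mathcal H^{\mathbf C}$ is the set of parameters for which $f_{a,b}|K_{a,b}$ is hyperbolic and conjugate to $\sigma$. By work of Hubbard and Oberste-Vorth [Ob], it contains
$$HOV=\{(a,b):|a|>2(1+|b|)^2,\ b\ne0\}.$$

Fix a base point $*\in HOV$ and a conjugacy $h_0:K_*\to\Sigma_2$. Along a path $\gamma$ in $\mathcal H^{\mathbf C}$ starting at $*$, structural stability extends $h_0$ uniquely to conjugacies $h_t:K_{\gamma(t)}\to\Sigma_2$ with $h_t^{-1}(s)$ continuous in $(t,s)$. If $\gamma$ is a loop, its *monodromy* is $\rho(\gamma)=h_1\circ h_0^{-1}\in Aut(\Sigma_2)$. The monodromies form a group $\Gamma$.

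By analogy with the one-variable theorem of Blanchard, Devaney and Keen [BDK], Hubbard conjectured that $\Gamma=Aut(\Sigma_2)$. Arai [A] proved with computer assistance that $\Gamma$ is infinite, and Lipa [L] found subsets of the Julia set that are invariant under the loops in certain regions. The conjecture is now usually stated with the shift adjoined (see [C]).

**Conjecture (Hubbard).** *$\Gamma$ and $\sigma$ generate $Aut(\Sigma_2)$.*

Bedford and Smillie [BS1, Theorem 2] showed that the loops in two large regions do not suffice for this. One region is $HOV$. The other is
$$\mathcal W=\{(a,b):\ |a|+2\Re a<-1,\ \ |b|R<\epsilon\}.$$
Here the first inequality describes the region to the left of a hyperbola through $-1$. The radius $R$ bounds the coordinates on $K_{a,b}$, and $\epsilon$ is small enough for a coding of pseudo-orbits by three boxes to work.

This note gives an elementary proof of their theorem, for a larger and explicit region. Put $\delta(b)=2|b|(1+|b|)$ and
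$$\mathcal U=\{(a,b):|a|>2+\delta(b)\}\ \cup\ \{(a,b):\Re a<-\tfrac12-\delta(b)\}.$$

**Theorem 1.** *The shift and the monodromies of all loops in $\mathcal U\cap\mathcal H^{\mathbf C}$ based at $*$ generate a proper subgroup of $Aut(\Sigma_2)$.*

Clearly $HOV\subset\mathcal U$, and §2 checks that $\mathcal W\subset\mathcal U$. Taking $*\in HOV\cap\mathcal W$, we obtain the theorem of Bedford and Smillie.

**Corollary 2.** *The subgroup generated by $\sigma$, $\rho(\pi_1(HOV))$ and $\rho(\pi_1(\mathcal W\cap\mathcal H^{\mathbf C}))$ is proper in $Aut(\Sigma_2)$.*

The idea of splitting the twelve points of period four into two halves, which every generator preserves or exchanges, comes from [BS1]. There the halves are obtained from the three-box coding. That argument needs theorems on the existence, stability and uniqueness of codings, whose proofs are deferred to [BS3]. It also needs the monodromy of $HOV$, a comparison of two codings, and an automorphism of Brown [B]. We know of no other proof.

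Here the halves are the sets where one explicit quadratic form is positive and negative. A direct calculation (§1) shows that this form never vanishes at a point of period four over $\mathcal U$. The intermediate value theorem then handles all the loops at once (§3). No coding is constructed and no monodromy is computed. For completeness, §4 gives a short account of the other theorem in the introduction of [BS1], which concerns real maps.

## 1. Orbits of Period Four

Throughout, "period four" means least period four. Let $z$ have period four under $f=f_{a,b}$, and write $f^nz=(x_n,x_{n-1})$. Then $x_{n+4}=x_n$ and
$$x_n^2+a=x_{n+1}+bx_{n-1}.\tag{1}$$
Put $p_n=x_n-x_{n+2}$. Then $p_{n+2}=-p_n$, and $(p_0,p_1)\neq(0,0)$ because $f^2z\ne z$. Define
$$\Phi_{a,b}(z)=|p_1|^2-|p_0|^2+\Re(p_1\bar p_0).$$
This is a continuous function of $(a,b,z)$. Replacing $z$ by $fz$ replaces $(p_0,p_1)$ by $(p_1,-p_0)$, so
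$$\Phi_{a,b}(fz)=-\Phi_{a,b}(z).\tag{2}$$

The following identity is a form of the known cubic equation for the sum $x_0+x_1+x_2+x_3$ (see Endler and Gallas [EG]). In the notation of the lemma, this sum is $(1-b)v$.

**Lemma 3.** *Suppose that $p_0p_1\neq0$, and set $w=p_1/p_0$ and $v=w-1/w$. Then*
$$4av+(1-b)^2(v^3+3v)+4(1-b^2)=0.$$

**Proof.** Put $q_n=x_n+x_{n+2}$. The difference and the sum of the equations (1) with indices $n$ and $n+2$ give
$$p_nq_n=(1-b)p_{n+1},\qquad p_n^2=2(1+b)q_{n+1}-q_n^2-4a.$$
By the first formula, $q_0=q_2=(1-b)w$ and $q_1=-(1-b)/w$. The second formula, for $n=0$ and $n=1$, now yields
$$\begin{aligned}
w\,p_0^2&=-2(1-b^2)-(1-b)^2w^3-4aw,\\
w^{-1}p_1^2&=\phantom{-}2(1-b^2)-(1-b)^2w^{-3}-4aw^{-1}.
\end{aligned}$$
Both left sides equal $p_0p_1$. Subtract, and use $w^3-w^{-3}=v^3+3v$. ∎

**Proposition 4.** *If $(a,b)\in\mathcal U$, then $\Phi_{a,b}(z)\neq0$ at every point $z$ of period four.*

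**Proof.** Suppose that $\Phi_{a,b}(z)=0$. If one of $p_0,p_1$ were zero, so would be the other. Hence Lemma 3 applies. Writing $w=re^{i\theta}$, the equation $\Phi_{a,b}(z)=0$ becomes $r-1/r=-\cos\theta$. With $u=\cos^2\theta\in[0,1]$ we get
$$\Re v=(r-1/r)\cos\theta=-u,\qquad |v|^2=(r-1/r)^2+4\sin^2\theta=4-3u.$$
In particular $|v|\ge1$. Set $A=(v^2+3)/4$ and $B=1/v$, so that $|B|\le1$. Since $\Re(v^2)=2u^2-|v|^2$, we have
$$16|A|^2=(|v|^2-3)^2+12u^2=(1-3u)^2+12u^2\le16.$$
Also, because $u(4-3u)\le2$,
$$\Re(A+B)=\frac{3u-1}{4}+\Big(\frac{u^2}{2}-\frac{u}{4-3u}\Big)\le\frac12 .$$
Dividing the identity of Lemma 3 by $4v$ gives
$$-a=(A+B)+\big[(b^2-2b)A-b^2B\big].$$
As $|A|,|B|\le1$, the bracket has modulus at most $\delta(b)$. Therefore $|a|\le2+\delta(b)$ and $\Re a\ge-\frac12-\delta(b)$, which says that $(a,b)\notin\mathcal U$. ∎

## 2. The Region $\mathcal W$

This section is not used in the proof of Theorem 1. It only compares $\mathcal W$ with $\mathcal U$.

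If $|a|+2\Re a<-1$, then $|a|>1$ and $\Re a<-1$. The first coordinates of the two fixed points have product $a$, so $R>1$. Thus for any $\epsilon\le1/5$, the points of $\mathcal W$ satisfy $|b|<1/5$ and $\delta(b)<1/2$, and the inclusion $\mathcal W\subset\mathcal U$ is immediate.

No numerical value of $\epsilon$ is given in [BS1]. We therefore also check the inclusion when $\epsilon$ depends on $a$ and is as large as the boxes permit.

The boxes are defined as follows. Write $a=-|a|e^{i\psi}$, where $|\psi|<\pi/3$, and put $g(\zeta)=\zeta^2+a$ and $\ell(\zeta)=\Re(e^{-i\psi/2}\zeta)$. For $R,c>0$, let $D_0,D_1,D_2$ be the subsets of the disk $\{|\zeta|<R\}$ defined respectively by
$$\ell(\zeta)>0,\qquad \ell(g(\zeta))<c,\qquad \ell(\zeta)<0 .$$
Let $W_0=g(D_0)$ and $W_1=g(D_1)$. Thus $W_0$ is a slit disk which omits its center $a$ and has radius $R^2$, and $\ell<c$ on $W_1$.

The construction rests on the inclusions $\bar D_0\cup\bar D_1\subset W_0$ and $\bar D_2\subset W_1$. These must withstand the term $by$, whose modulus can reach $|b|R$. This is the requirement that the boxes $D_j\times\{|y|<R\}$ form a system of crossed mappings; compare [BS2, §2].

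**Proposition 5.** *Let $\eta=|b|R$. Suppose that the closed $\eta$-neighborhoods of $\bar D_0\cup\bar D_1$ and of $\bar D_2$ lie in $W_0$ and $W_1$ respectively. Then $(a,b)\in\mathcal U$.*

**Proof.** Write $\beta=|b|$. Since $Re^{i\psi}\in\bar D_0$, $0\in\bar D_2$ and $a\notin W_0$, the hypothesis gives
$$R^2>|a|+R+\eta,\qquad c>\eta,\qquad \operatorname{dist}(a,D_1)>\eta .$$
As $0\in D_1$, the number $d=|a|-\eta$ is positive.

Suppose first that $d\ge R$. Then $|a|\ge(1+\beta)R$, and the first inequality gives $R>2(1+\beta)$. Hence $|a|>2(1+\beta)^2\ge 2+\delta(b)$.

Suppose now that $d<R$. The point $-de^{i\psi}$ is at distance $\eta$ from $a$, so it is not in $D_1$. This means that
$$d^2\cos(3\psi/2)-|a|\cos(\psi/2)\ge c>\eta .$$
Divide by $\cos(\psi/2)\in(0,1]$, and use $\cos(3\psi/2)/\cos(\psi/2)=2\cos\psi-1\le\cos\psi$. Since $\eta\ge\beta d$, this gives
$$d^2\cos\psi>|a|+\eta=d+2\eta\ge(1+2\beta)d .$$
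Consequently
$$-\Re a=(d+\eta)\cos\psi\ge(1+\beta)\,d\cos\psi>(1+\beta)(1+2\beta)>\tfrac12+\delta(b).\qquad∎$$

## 3. Proof of Theorem 1

Let $P\subset\Sigma_2$ be the set of points of period four; every automorphism permutes it. By Proposition 4, $P$ is the disjoint union of
$$X=\{s\in P:\Phi_*(h_0^{-1}s)>0\}\quad\text{and}\quad Y=\{s\in P:\Phi_*(h_0^{-1}s)<0\}.$$
Let $G$ be the group of automorphisms that either preserve $X$ and $Y$ or exchange them. By (2), the shift exchanges them, so $\sigma\in G$.

Let $\gamma$ be a loop in $\mathcal U\cap\mathcal H^{\mathbf C}$ based at $*$, and let $s\in P$. The point $z_t=h_t^{-1}(\rho(\gamma)s)$ has period four for $f_{\gamma(t)}$. It moves continuously from $h_0^{-1}(\rho(\gamma)s)$ to $h_0^{-1}s$. By Proposition 4, the continuous real function $t\mapsto\Phi_{\gamma(t)}(z_t)$ has no zero, so its sign is constant. Hence $\rho(\gamma)$ preserves $X$ and $Y$, and $\rho(\gamma)\in G$.

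It remains to show that $G\neq Aut(\Sigma_2)$. We use two marker automorphisms of the classical kind [H], [BLR]. Let $F$ change every symbol that occupies the starred place in an occurrence of $1\,0\star1$. Let $F'$ do the same for the mirror image $1\star0\,1$. (Brown's automorphism, used in [BS1], is $\sigma^2F$.) Both maps are continuous and commute with $\sigma$.

To see that $F$ is invertible, call $n$ *marked* in $s$ if $(s_{n-2},s_{n-1},s_{n+1})=(1,0,1)$. If $n$ is marked, then none of $n-2$, $n-1$, $n+1$ is marked: marking $n-2$ or $n+1$ would require $s_{n-1}=1$, and marking $n-1$ would require $s_{n-2}=0$. So a place marked in $s$ stays marked in $Fs$. Conversely, if $n$ is marked in $Fs$, then $n-2$, $n-1$, $n+1$ are unmarked in $Fs$, hence unmarked in $s$. The symbols at these places were therefore unchanged, and $n$ is marked in $s$. Thus $F^2$ is the identity, and by symmetry so is $F'^2$.

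Write $[s_0s_1s_2s_3]$ for the periodic sequence with this repeating block. Both $F$ and $F'$ fix $[0001]$, which has no two 1's at distance three. Also
$$F[1001]=[1011],\qquad F'[1001]=[1101].$$
Suppose that both $F$ and $F'$ belong to $G$. Since they fix a point of $P$, they preserve $X$ and $Y$. Then $[1011]$ and $[1101]$ both lie in the half that contains $[1001]$. But $\sigma[1101]=[1011]$, and $\sigma$ exchanges the halves. This contradiction shows that $G$ is proper. ∎

**Remark.** Theorem 1 does not decide Hubbard's conjecture. It shows that a proof of the conjecture must use loops that leave $\mathcal U$.

## 4. Real Maps and Involutions

Let $\mathcal H^{\mathbf C}_0$ be the component of $\mathcal H^{\mathbf C}$ containing $HOV$. The following is Theorem 1 of [BS1], and it is independent of §§1–3. The argument is the complex conjugation argument of [BS1], condensed along the lines of Arai [A]; we claim no new idea in it.

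**Theorem 6.** *As $(a,b)$ ranges over $\mathbf R^2\cap\mathcal H_0^{\mathbf C}$, the maps $f_{a,b}|(K_{a,b}\cap\mathbf R^2)$ fall into at most $\#\Gamma$ topological conjugacy classes.*

**Proof.** Changing the base point replaces $\Gamma$ by a conjugate. So we may take $*\in HOV$ real with negative first coordinate, in which case $K_*\subset\mathbf R^2$ ([Ob]; see also [BS2, Theorem 1.1]).

Join $*$ to $(a,b)$ by a path $\gamma$ in $\mathcal H_0^{\mathbf C}$, with conjugacies $h_t$. Let $\phi$ be complex conjugation on $\mathbf C^2$, so that $\phi f_{a,b}=f_{\bar a,\bar b}\,\phi$ for all parameters. Put $\iota=h_1\phi h_1^{-1}\in Aut(\Sigma_2)$.

The maps $\iota h_t\phi$ form a continuous family of conjugacies along $\bar\gamma$. This family equals $h_1$ at $t=1$ and $\iota h_0$ at $t=0$. Hence the loop that goes out along $\gamma$ and returns along $\bar\gamma$ has monodromy $\iota$, and so $\iota\in\Gamma$.

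Finally, $h_1$ conjugates $f_{a,b}|(K_{a,b}\cap\mathbf R^2)$ to the shift on the fixed set of $\iota$. So each conjugacy class is determined by an element of $\Gamma$. ∎
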